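\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathfrak{S}}
\newcommand{\Op}{-\Delta_{\Sigma,\alpha}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Resonances of $\delta$-interactions on curves]{Counting resonances of Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35P25; Secondary 35B34, 81Q10, 32U20}
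\keywords{Schr\"odinger operator, $\delta$-interaction, resonance, counting function, perturbation determinant, pluripolar set}

\begin{abstract}
We study the number $N(r)$ of resonances of modulus at most $r$ for a $\delta$-interaction on a closed curve in $\R^3$. For all couplings outside a set of Hausdorff dimension zero, which is empty for centrally symmetric curves, we prove that the order of growth of $N$ lies between $2$ and $3$, that $N(r)\asymp r^2$ for every analytic curve, and that a plane curve satisfies $N(r)\asymp r^3$ if and only if it is not pluripolar in $\C^2$. Every intermediate exponent occurs: for each $\rho\in[2,3]$ we give a smooth convex plane curve with $N(r)\asymp r^\rho$ for all couplings.
\end{abstract}

\maketitle

\section{Introduction}

A $\delta$-interaction on a curve in $\R^3$ models a thin quantum wire from which the particle can tunnel into the surrounding space. Like a point interaction \cite{AGHH}, it has to be defined by renormalization; see \cite{BT92,EK02,P01,T90}. For a closed curve $\Sigma$ and a coupling parameter $\alpha$, the resulting selfadjoint operator $\Op$ was analyzed by Behrndt, Frank, K\"uhn, Lotoreichik and Rohleder \cite{BFKLR}. They estimated its finitely many eigenvalues in terms of the geometry of $\Sigma$ and represented its scattering matrix by means of an operator function in $L^2(\Sigma)$. The present paper concerns the poles of that function, the resonances of $\Op$, and asks how their number $N(r)$ in a disc of radius $r$ depends on the curve.

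For obstacles and for bounded, compactly supported potentials in $\R^3$ one has $N(r)=O(r^3)$ by results of Melrose \cite{M84} and Zworski \cite{Z89a}, and this order is attained in radial examples \cite{Z89b}. Matching lower bounds are a long-standing problem in odd dimensions; see \cite{DZ}. Maximal growth is known for generic potentials \cite{C05,CH05,Cu26,DV14}, whereas complex potentials may have no resonances at all \cite{C06}. Among singular interactions, finitely many points give linear growth \cite{AK18,LL17}, and for hypersurfaces the resonances near the real axis were studied in \cite{G19,GS15}. We know of no earlier bound on $N(r)$ for curves in $\R^3$.

At frequency $r$ a point carries one mode, a curve about $r$ modes, and a surface about $r^2$ modes. This suggests the law $N(r)\asymp r^2$ for curves. In Theorem~\ref{thm:general} we show that $r^2$ is indeed a lower bound for every closed $C^2$-curve, at most radii, and in Theorem~\ref{thm:analytic} that it is the exact order for every analytic curve. The lower bounds hold for all $\alpha$ outside a set of Hausdorff dimension zero, and for all $\alpha$ if $\Sigma$ is centrally symmetric.

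Our further results show that this law fails for smooth curves, and that the growth of $N$ is governed by complex potential theory. By Theorem~\ref{thm:polar}, for a plane curve and the same couplings,
\[
 N(r)\asymp r^3\quad\Longleftrightarrow\quad \Sigma\subset\R^2\subset\C^2\ \text{is not pluripolar}.
\]
Thus an infinitely thin, smooth wire can have as many resonances as a solid ball, up to a constant factor. In Theorem~\ref{thm:orders} we realize every law $N(r)\asymp r^\rho$ with $2\le\rho\le3$ by a smooth perturbation of the circle. A generic smooth curve obeys no power law at all; see Corollary~\ref{cor:generic}. To our knowledge these are the first compactly supported perturbations of the Euclidean Laplacian whose resonances have a non-integer order smaller than the dimension. Exponents larger than the dimension occur for degenerate operators \cite{V96}, where they stem from the eigenvalue asymptotics of a reference operator. A dependence of the order on regularity is known for Ruelle resonances \cite{J20}.

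Our upper bounds use the plane wave expansion familiar from \cite{Z89a}. For the lower bounds we exploit selfadjointness at imaginary frequencies, an idea due to Lax and Phillips \cite{LP69}, which Christiansen \cite{C15,C17} turned into sharp lower bounds in even dimensions. The exclusion of a thin set of parameters goes back to \cite{C05}. Our main task is to show that the kernel $\sinh(\kappa|x-y|)/|x-y|$ on $\Sigma$ has many exponentially large singular values, and that their contribution to a perturbation determinant is not cancelled by the remaining ones. Smooth non-pluripolar curves were discovered by Diederich and Forn{\ae}ss \cite{DF82}; for the relation of pluripolarity to Gevrey regularity and to approximation see \cite{CLP05,E07}.

Section~\ref{sec:def} introduces the operator and its resonances, and Section~\ref{sec:main} states the results. Section~\ref{sec:det} provides the estimates for the perturbation determinant on which the proofs in Section~\ref{sec:proofs} rest. In the appendix we recall the facts on pluripolar sets that are used and construct real smooth non-pluripolar curves.

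\section{Definition of the operator $\Op$ and its resonances}\label{sec:def}

Throughout, $\Sigma\subset\R^3$ is a closed, regular $C^2$-curve of length $L$ without self-intersections, $\sigma$ is an $L$-periodic arc length parametrization, and $\alpha\in\R\setminus\{0\}$. Note that
\begin{equation}\label{chord}
 |\sigma(s)-\sigma(t)|\ge c|s-t|,\qquad |s-t|\le L/2 .
\end{equation}
The letters $c,C$ denote positive constants which may depend on $\Sigma$ and $\alpha$. Estimates involving the parameters $r$ or $\kappa$ are meant for all sufficiently large values, and $a\asymp b$ means $cb\le a\le Cb$. We write $s_1\ge s_2\ge\dots$ for singular values and $\|\cdot\|_p$ for the norm of the Schatten--von Neumann ideal $\sS_p$.

It is convenient to write the energy as $k^2=-z^2$ with $z=ik$, so that $\Real z<0$ is the physical half-plane. For $z\in\C$ the kernel
\begin{equation}\label{green}
 \frac{e^{z|x-y|}}{4\pi|x-y|}
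\end{equation}
defines entire families of operators $R_0(z):L^2_{\rm comp}(\R^3)\to L^2_{\rm loc}(\R^3)$ and $\gamma(z):L^2(\Sigma)\to L^2_{\rm loc}(\R^3)$. Let $\gamma(z)^\top$ be the transpose of the latter. Let $B_0$ be the closure in $L^2(\Sigma)$ of the operator defined on Lipschitz functions by
\[
 (B_0h)(x)=\lim_{\delta\searrow0}\bigg[\int_{\Sigma\setminus I_\delta(x)}\frac{h(y)}{4\pi|x-y|}\,d\sigma(y)+h(x)\frac{\ln\delta}{2\pi}\bigg],
\]
where $I_\delta(x)$ is the arc of length $2\delta$ centered at $x$. We set
\[
 B(z)=B_0+W(z),\qquad (W(z)h)(x)=\int_\Sigma\frac{e^{z|x-y|}-1}{4\pi|x-y|}\,h(y)\,d\sigma(y).
\]
We need the following facts from \cite[Theorem~3.1, Lemmas~4.2 and~4.4, Proposition~4.5]{BFKLR}. Item (iii) may serve as the definition of $\Op$.

\begin{prop}\label{prop:known}
The following assertions hold.
\begin{enumerate}
\item[(i)] $B_0$ is selfadjoint. It differs by a bounded operator from the selfadjoint operator with eigenfunctions $e^{2\pi ins/L}$ and eigenvalues $-\frac1\pi\sum_{j=1}^{|n|}\frac1{2j-1}$, $n\in\mathbb Z$.
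\item[(ii)] $B(-\kappa)$ is a decreasing function of $\kappa>0$ in the form sense, and $\sup\spec B(-\kappa)\to-\infty$ as $\kappa\to\infty$.
\item[(iii)] $\Op$ is selfadjoint in $L^2(\R^3)$, and for large negative $z$ the resolvent $(\Op+z^2)^{-1}$ equals
\begin{equation}\label{krein}
 R(z)=R_0(z)+\gamma(z)\bigl(\alpha-B(z)\bigr)^{-1}\gamma(z)^\top .
\end{equation}
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:W}
The function $W$ is entire with values in $\sS_1$, and $\|W(z)\|_1\le C(1+|z|)$ for $\Real z\le0$.
\end{lem}

\begin{proof}
Let $r=1+|z|$ and $w(t)=(e^{zt}-1)/t=z\int_0^1e^{zt\tau}d\tau$. For $\Real z\le0$ and $t>0$ we have $|w(t)|\le\min\{r,2/t\}$ and $|w'(t)|\le r\min\{r,2/t\}$. With \eqref{chord} this gives $\|(r+\partial_s)W(z)\|_2\le Cr^{3/2}$. Since $\|(r+\partial_s)^{-1}\|_2\le Cr^{-1/2}$, the estimate follows. Moreover, $(1+\partial_s)W(z)$ is entire with values in $\sS_2$, which proves the first claim.
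\end{proof}

Fix $\kappa_0>0$ with $A_0=\alpha-B(-\kappa_0)\ge1$ and put
\[
 F(z)=\bigl(\alpha-B(z)\bigr)A_0^{-1}=1+\bigl(W(-\kappa_0)-W(z)\bigr)A_0^{-1},\qquad D(z)=\det F(z).
\]
Then $D$ is entire and $D(-\kappa_0)=1$. By the analytic Fredholm theorem, \eqref{krein} continues the resolvent meromorphically to $\C$ as a map from $L^2_{\rm comp}(\R^3)$ to $L^2_{\rm loc}(\R^3)$. We use the standard definition of resonances; cf.~\cite{DZ}.

\begin{defn}
A number $k\ne0$ is a \emph{resonance} of $\Op$ if $z=ik$ is a pole of $R$. Its multiplicity is the rank of the residue of $R$ with respect to the energy $-z^2$. The number of resonances with $|k|\le r$, counted with multiplicities, is denoted by $N(r)$.
\end{defn}

\begin{lem}\label{lem:mult}
$N(r)$ equals the number of zeros of $D$ with $0<|z|\le r$, counted with their orders.
\end{lem}

\begin{proof}
Near a zero $z_0\ne0$ of $D$ we use the coordinate $\zeta=z_0^2-z^2$. Let $p$ be the order of the pole of $F^{-1}$. Consider the space $\mathcal N$ of principal parts $\sum_{j<p}h_j\zeta^{-j-1}$ of the functions $(\alpha-B)^{-1}g$ with $g$ holomorphic. By the local factorization of Gohberg and Sigal \cite{GS71}, $F$ is equivalent to $\operatorname{diag}(\zeta^{m_1},\dots,\zeta^{m_l})\oplus1$ via holomorphic invertible factors. Hence $\dim\mathcal N=m_1+\dots+m_l$, which is the order of the zero of $D$.

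Expand $\gamma=\sum_j\gamma_j\zeta^j$. Then $(-\Delta+z_0^2)\gamma_0h=h\delta_\Sigma$ and $(-\Delta+z_0^2)\gamma_jh=\gamma_{j-1}h$ for $j\ge1$. As $h\delta_\Sigma\in L^2_{\rm loc}(\R^3)$ only for $h=0$, repeated application of $-\Delta+z_0^2$ shows that the map $\Gamma(h_0,\dots,h_{p-1})=\sum_{j<p}\gamma_jh_j$ is injective. Its transpose $f\mapsto(\gamma_j^\top f)_{j<p}$ therefore has dense range in $L^2(\Sigma)^p$, so the functions $g=\gamma^\top f$ already produce all of the finite-dimensional space $\mathcal N$. Thus the residue of $R$ has range $\Gamma\mathcal N$, and its rank is $\dim\mathcal N$.
\end{proof}

\section{Main results}\label{sec:main}

This section contains the statements; all proofs are given in Section~\ref{sec:proofs}. The first theorem applies to every curve. The upper logarithmic density of a set $S\subset[1,\infty)$ is $\limsup_{R\to\infty}(\ln R)^{-1}\int_{S\cap[1,R]}dr/r$.

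\begin{thm}\label{thm:general}
For every closed $C^2$-curve $\Sigma$ the following assertions hold.
\begin{enumerate}
\item[(i)] For every $\alpha$ one has $N(r)\le Cr^3$, and at least $cr$ of the resonances with $|k|\le r$ are purely imaginary.
\item[(ii)] There is a set $E_\Sigma\subset\R$ of Hausdorff dimension zero, empty if $\Sigma$ is centrally symmetric, with the following property. For all $\alpha\notin E_\Sigma$ and $\delta>0$ there is $c>0$ such that
\[
 N(r)\ge cr^2
\]
for all $r$ outside a set of upper logarithmic density at most $\delta$. In particular, $\liminf_{r\to\infty}\ln N(r)/\ln r\ge2$.
\end{enumerate}
\end{thm}

The same set $E_\Sigma$ appears in all statements below. We say that $\Sigma$ is of Gevrey class $s\ge1$ if it has a regular parametrization whose $j$-th derivative is bounded by $C^{j+1}(j!)^s$ for all $j$. The case $s=1$ is that of analytic curves.

\begin{thm}\label{thm:analytic}
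If $\Sigma$ is of Gevrey class $s$, then $N(r)\le Cr^{1+s}$ for every $\alpha$. If $\Sigma$ is analytic and $\alpha\notin E_\Sigma$, then $N(r)\asymp r^2$.
\end{thm}

Next we turn to maximal growth. A subset of $\C^p$ is \emph{pluripolar} if some plurisubharmonic function $u\not\equiv-\infty$ equals $-\infty$ on it. We identify $\R^2$ with $\R^2\times\{0\}$.

\begin{thm}\label{thm:polar}
The following assertions hold.
\begin{enumerate}
\item[(i)] Let $p\in\{2,3\}$ and suppose that $\Sigma\subset\R^p$ is not pluripolar in $\C^p$. Then $N(r)\asymp r^3$ for all $\alpha\notin E_\Sigma$.
\item[(ii)] If $\Sigma\subset\R^2$ is pluripolar in $\C^2$, then $N(r)=o(r^3)$ for all $\alpha$.
\end{enumerate}
\end{thm}

Both extreme cases and all exponents between them occur, with no exceptional couplings.

\begin{thm}\label{thm:orders}
For every $\rho\in[2,3]$ there is a strictly convex plane $C^\infty$-curve such that
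\[
 N(r)\asymp r^\rho\qquad\text{for every }\alpha .
\]
For $2<\rho<3$ and all sufficiently small $\varepsilon>0$ such a curve is given by
\begin{equation}\label{example}
 x_1^2+x_2^2=1+\varepsilon\,e^{-\psi(x_2)}\cos\frac1{x_2},\qquad
 \psi(t)=|t|^{\rho-3}\bigl(\ln(2+t^{-2})\bigr)^{2-\rho},
\end{equation}
where the right-hand side of the equation is read as $1$ for $x_2=0$.
\end{thm}

The curve \eqref{example} is analytic except at the two points $(\pm1,0)$, where it agrees with the circle to infinite order. Finally, we describe the typical behaviour of smooth curves.

\begin{cor}\label{cor:generic}
For all curves in a residual subset of the space of $C^\infty$-embeddings of the circle into $\R^3$, and all $\alpha\notin E_\Sigma$,
\[
 \liminf_{r\to\infty}\frac{\ln N(r)}{\ln r}=2\qquad\text{and}\qquad\limsup_{r\to\infty}\frac{\ln N(r)}{\ln r}=3 .
\]
\end{cor}

Three questions are left open: whether the lower bounds can really fail for some $\alpha\in E_\Sigma$, which non-planar curves have $N(r)=o(r^3)$, and whether $N(r)/r^\rho$ converges in Theorem~\ref{thm:orders}.

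\section{The determinant $D$ and the operator $K(z)$}\label{sec:det}

If $\Sigma$ is centrally symmetric, we place its center at the origin and let $\cG$ be the space of odd functions in $L^2(\Sigma)$; we call this the \emph{symmetric case}. Otherwise we put $\cG=L^2(\Sigma)$. In both cases $\cG$ reduces $B(z)$, so that $D_\cG(z)=\det(F(z)|_\cG)$ is an entire factor of $D$. We set
\[
 M(r)=\max_{|z|\le r}\ln|D_\cG(z)| .
\]

\subsection{Growth and zeros}
Lemma~\ref{lem:W} and Proposition~\ref{prop:known}~(ii) give
\begin{equation}\label{halfplane}
 \ln|D_\cG(z)|\le C(1+|z|)\quad(\Real z\le0),\qquad D_\cG(-\kappa)\ge1\quad(\kappa\ge\kappa_0).
\end{equation}
Because of these bounds, growth of $D_\cG$ forces zeros even when the order is an integer.

\begin{lem}\label{lem:zeros}
For every $a>1$ there is $c>0$ such that $N(2r)\ge cM(r)$ for all large $r$ which satisfy $M(r)\ge r^{3/2}$ and $M(4r)\le aM(r)$.
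\end{lem}

\begin{proof}
Otherwise there are such radii $r_j\to\infty$ with $N(2r_j)/M(r_j)\to0$. The functions $u_j(z)=\ln|D_\cG(r_jz)|/M(r_j)$ are subharmonic and at most $a$ for $|z|<4$, and $\max_{|z|\le1}u_j=1$. By \cite[Theorem~4.1.9]{H83} a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\limsup_j\max_Xu_j\le\max_Xu$ for compact sets $X$. By Lemma~\ref{lem:mult} the mass of $\Delta u_j$ in $|z|<2$ tends to zero, so $u$ is harmonic there. By \eqref{halfplane} we have $u\le0$ for $\Real z<0$ and $u(-1)\ge0$. The maximum principle and analyticity yield $u=0$ for $|z|<2$. This contradicts $\max_{|z|\le1}u\ge1$.
\end{proof}

\subsection{Upper bounds}
Let $d\omega$ be the normalized surface measure on $\Sph$. The operator $K(z)=B(z)-B(-z)$ has the kernel
\begin{equation}\label{K}
 K(z;x,y)=\frac{\sinh(z|x-y|)}{2\pi|x-y|}=\frac z{2\pi}\int_{\Sph}e^{z\omega\cdot x}e^{-z\omega\cdot y}\,d\omega .
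\end{equation}
For arcs $I,I'\subset\Sigma$ let $K_{I,I'}(z):L^2(I')\to L^2(I)$ be the corresponding block. Let $d(r)$ be the smallest integer $d\ge1$ with the following property: for each $|z|\le r$ there is a subspace of $L^2(\Sigma)$ of dimension at most $d$ whose distance to every function $x\mapsto e^{z\omega\cdot x}$, $\omega\in\Sph$, is at most $e^{-r}$. The function $d$ is nondecreasing.

\begin{lem}\label{lem:upper}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $I\cup I'$ lies in a ball of radius $\varrho$ and $m\ge e^3|z|\varrho$ is a positive integer, then $K_{I,I'}(z)$ is the sum of an operator of rank at most $m^2$ and one of norm at most $C|z|e^{-m}$.
\item[(ii)] One has $d(r)\le Cr^2$. For $|z|\le r$, $K(z)$ is the sum of an operator of rank at most $d(Cr)$ and one of trace norm at most $1$.
\item[(iii)] One has $M(r)+N(r)\le Cr\,d(Cr)$.
\end{enumerate}
\end{lem}

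\begin{proof}
For $|x|\le\varrho$ and $m\ge e^3|z|\varrho$,
\begin{equation}\label{taylor}
 \Big|e^{z\omega\cdot x}-\sum_{j<m}\frac{(z\omega\cdot x)^j}{j!}\Big|\le\sum_{j\ge m}\Big(\frac{e|z|\varrho}j\Big)^j\le2e^{-2m}.
\end{equation}
The polynomials of degree less than $m$ on $\Sph$ form a space of dimension $m^2$. Hence, as $\omega$ varies, the Taylor sums span a space of dimension at most $m^2$. This gives $d(r)\le Cr^2$. Since \eqref{K} does not depend on the choice of origin, it also gives (i).

If $\Pi$ is the orthogonal projection onto the subspace from the definition of $d(C_1r)$, then \eqref{K} implies $\|(1-\Pi)K(z)\|_1\le e^{Cr-C_1r}$. This proves (ii) for large $C_1$.

For $\Real z\ge0$ and $|z|\le r$ we write $F(z)-1=(W(-\kappa_0)-W(-z)-K(z))A_0^{-1}$. This operator has norm at most $e^{Cr}$. By (ii) and Lemma~\ref{lem:W} its singular values of index larger than $d(Cr)$ have sum at most $Cr$. Weyl's inequality $|\det(1+X)|\le\prod_j(1+s_j(X))$ therefore bounds $\ln|D|$ and $\ln|D_\cG|$ by $Cr\,d(Cr)$. For $\Real z\le0$ both are at most $Cr$. Jensen's formula completes the proof.
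\end{proof}

Lemmas~\ref{lem:zeros} and~\ref{lem:upper} have the following immediate consequence.

\begin{cor}\label{cor:twosided}
Let $\rho\in[2,3]$. If $d(r)\le Cr^{\rho-1}$ and $M(r)\ge cr^\rho$, then $N(r)\asymp r^\rho$.
\end{cor}

\subsection{The determinant on the positive half-axis}
For $\kappa>0$ the operator $K(\kappa)$ is selfadjoint. With $s_j=s_j(K(\kappa)|_\cG)$ we define the continuous functions
\[
 \Psi(\kappa)=\sum_j\ln^+\frac{s_j}{\kappa^2}\qquad\text{and}\qquad T(\kappa)=\sum_j\min\{1,s_j\} .
\]
They do not depend on $\alpha$, and $T(\kappa)\le C\kappa^2$ by Lemma~\ref{lem:upper}~(ii).

\begin{prop}\label{prop:lower}
In the symmetric case $M(2\kappa)\ge\Psi(\kappa)$ for every $\alpha$, and we put $E_\Sigma=\emptyset$. Otherwise there is a set $E_\Sigma$ of Hausdorff dimension zero such that
\[
 M(2\kappa)\ge\Psi(\kappa)-T(\kappa)\ln^3\kappa\qquad\text{for }\alpha\notin E_\Sigma .
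\]
\end{prop}

\begin{proof}
We work in $\cG$. Put $K=K(\kappa)$, $A=\alpha-B(-\kappa)\ge1$ and $Y=A^{-1/2}KA^{-1/2}$. Then $\alpha-B(\kappa)=A-K$, and by \eqref{halfplane}
\begin{equation}\label{factor}
 |D_\cG(\kappa)|=D_\cG(-\kappa)\,|\det(1-Y)|\ge\prod_\mu|1-\mu| ,
\end{equation}
where $\mu$ runs through the eigenvalues of the selfadjoint trace class operator $Y$.

\emph{Step 1: large eigenvalues.} Proposition~\ref{prop:known}~(i), Lemma~\ref{lem:W} and the concavity of the logarithm give
\[
 \langle Ah,h\rangle\le C\bigl(\kappa+\ln(2+\|h'\|/\|h\|)\bigr)\|h\|^2,\qquad 0\ne h\in H^1(\Sigma).
\]
By \eqref{K} we have $\|(Kg)'\|\le e^{C\kappa}\|g\|$. Hence, in all of $L^2(\Sigma)$,
\begin{equation}\label{form}
 \langle Ah,h\rangle\le C\kappa\|h\|^2\qquad\text{whenever }h=Kg\text{ with }\|g\|\le2\|h\| .
\end{equation}
Let $\lambda_j^\pm$ and $\mu_j^\pm$ be the positive eigenvalues of $\pm K$ and $\pm Y$ in nonincreasing order. If $\lambda_j^\pm\ge\kappa^2$, then \eqref{form} applies on the span of the first $j$ eigenvectors of $\pm K$, and the min-max principle yields $\mu_j^\pm\ge\lambda_j^\pm/(C\kappa)$. Thus $|1\mp\mu_j^\pm|\ge\lambda_j^\pm/\kappa^2$, and these eigenvalues contribute at least $e^{\Psi(\kappa)}$ to the product in \eqref{factor}.

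\emph{Step 2: the symmetric case.} On odd functions \eqref{K} becomes
\begin{equation}\label{odd}
 K|_\cG=-\frac\kappa{2\pi}\,\cE\cE^*,\qquad (\cE v)(x)=\int_{\Sph}\sinh(\kappa\,\omega\cdot x)\,v(\omega)\,d\omega,
\end{equation}
with $\cE:L^2(\Sph)\to\cG$. Hence $Y\le0$, all factors in \eqref{factor} are at least $1$, and the claim follows.

\emph{Step 3: eigenvalues near $1$.} Let $\mu\ge1/2$ be an eigenvalue of $Y$. Then there is $h\ne0$ in the domain of $A$ such that $g=Ah$ equals $K(h/\mu)$. As $\|h\|\le\|g\|$, estimate \eqref{form} applies to $g$, and
\[
 \|g\|^4\le\langle Ag,g\rangle\langle A^{-1}g,g\rangle\le C\kappa\|g\|^3\|h\| .
\]
Thus $\|g\|\le C\kappa\|h\|$. Since $(\alpha-B(\kappa))h=(1-\mu)g$, we obtain
\[
 \dist\bigl(\alpha,\spec B(\kappa)\bigr)\le C\kappa\,|1-\mu| .
\]
For $\mu<1/2$ we have $\ln|1-\mu|\ge-2\min\{1,|\mu|\}$. Together with Step~1 and $s_j(Y)\le s_j(K)$ this shows
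\begin{equation}\label{conditional}
 \ln|D(\kappa)|\ge\Psi(\kappa)-T(\kappa)\ln^3\kappa\quad\text{if}\quad\dist\bigl(\alpha,\spec B(\kappa)\bigr)\ge e^{-\ln^2\kappa}.
\end{equation}

\emph{Step 4: the exceptional set.} Let $\kappa_j$ maximize $\Psi(\kappa)-T(\kappa)\ln^3\kappa$ on $[2^j,2^{j+1}]$. Let $E_\Sigma$ be the set of all $\alpha$ for which the condition in \eqref{conditional} fails at infinitely many $\kappa_j$. For $\alpha\notin E_\Sigma$ the claim follows, because $M(2\kappa)\ge\ln|D(\kappa_j)|$ for $\kappa\in[2^j,2^{j+1}]$.

Fix $a>0$. For large $\kappa$ we have $B(\kappa)\le K(\kappa)-a-2$ by Proposition~\ref{prop:known}~(ii). So $B(\kappa)$, whose spectrum is discrete, has at most $T(\kappa)\le C\kappa^2$ eigenvalues in $[-a-1,\infty)$. Hence for every large $j_0$ the set $E_\Sigma\cap[-a,a]$ is covered by a family which contains, for each $j\ge j_0$, at most $C\kappa_j^2$ intervals of length $2e^{-\ln^2\kappa_j}$. Since $\sum_j\kappa_j^2e^{-t\ln^2\kappa_j}<\infty$ for all $t>0$, the Hausdorff dimension of $E_\Sigma$ is zero.
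\end{proof}

\subsection{Separated arcs}
Let $\theta\in(0,1)$ be a lower bound on $\{|z|\le1/2\}$ for the harmonic measure of the slit $[1,2]$ in the domain $\{|z|<3\}\setminus[1,2]$. Put $\varepsilon_0=\theta/48$ and $\Lambda=32/\theta$. We call two arcs $I,I'$ \emph{$\ell$-separated} if their lengths are at most $\varepsilon_0\ell/2$ and some point of $I$ has distance $\ell$ from some point of $I'$. Let $G(z):L^2(I')\to L^2(I)$ be the operator with kernel \eqref{green}. Since $\bigl||x-y|-\ell\bigr|\le\varepsilon_0\ell$ on $I\times I'$, we have
\begin{equation}\label{G}
 \|e^{-z\ell}G(z)\|\le e^{\varepsilon_0\ell|z|},\qquad K_{I,I'}(z)=G(z)-G(-z).
\end{equation}
The next lemma turns singular values which are not too small at one complex frequency into exponentially large ones on the positive half-axis.

\begin{lem}\label{lem:amplify}
Let $I,I'$ be $\ell$-separated, $r>0$, and $s_n(G(z_0))\ge e^{-\ell r}$ for some $|z_0|\le r$. Then there is $\kappa\in[\Lambda r,2\Lambda r]$ with
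\[
 s_{\lceil n/2\rceil}\bigl(K_{I,I'}(\kappa)\bigr)\ge e^{5\kappa\ell/8}-1 .
\]
\end{lem}

\begin{proof}
Let $\phi_i,\chi_i$, $1\le i\le n$, be orthonormal systems of singular vectors belonging to the $n$ largest singular values of $G(z_0)$, and let $f(z)=\det\bigl(\langle e^{-z\ell}G(z)\phi_i,\chi_j\rangle\bigr)$. Then $|f(z_0)|\ge e^{-2n\ell r}$. By \eqref{G} the subharmonic function $v=\ln|f|-3\varepsilon_0n\ell\Lambda r$ is nonpositive for $|z|\le3\Lambda r$. If $\kappa$ maximizes $v$ on $[\Lambda r,2\Lambda r]$, the two-constants theorem gives $v(z_0)\le\theta v(\kappa)$. Hence
\[
 \ln|f(\kappa)|\ge v(\kappa)\ge-\theta^{-1}(2/\Lambda+3\varepsilon_0)\,n\ell\Lambda r\ge-n\ell\kappa/8 .
\]
It follows that $\prod_{j\le n}s_j(G(\kappa))\ge e^{7n\kappa\ell/8}$. Each factor is at most $e^{9\kappa\ell/8}$, and therefore $s_{\lceil n/2\rceil}(G(\kappa))\ge e^{5\kappa\ell/8}$. Finally, $\|G(-\kappa)\|\le1$ by \eqref{G}.
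\end{proof}

For $n\asymp r$ the hypothesis can be verified at positive energies.

\begin{lem}\label{lem:real}
There are $\ell>0$ and $\ell$-separated arcs $I,I'$, with $I'=-I$ in the symmetric case, such that $s_n(G(ir))\ge cr^{-3}$ for $n=\lceil cr\rceil$.
\end{lem}

\begin{proof}
Let $\varphi(s,t)=|\sigma(s)-\sigma(t)|$ for $t-L<s<t$. The derivative $\varphi_t$ tends to $1$ as $s\nearrow t$ and to $-1$ as $s\searrow t-L$. Hence $\varphi_{st}\ne0$ at some point. In the symmetric case we take $\sigma(s)$ farthest from the origin and $\sigma(t)=-\sigma(s)$. There the two tangents are parallel to each other and orthogonal to the chord, so $|\varphi_{st}|=1/\varphi$. Choose separated arcs around the two points on which $|\varphi_{st}|\ge c$.

The kernel of $G(ir)G(ir)^*$ at $(s,s')$ is an integral over $I'$ with a $C^1$-amplitude and the phase $r\Phi(t)$, where $\Phi(t)=\varphi(s,t)-\varphi(s',t)$. We have $|\Phi'|\ge c|s-s'|$. As $\varphi_{tt}$ is Lipschitz continuous in $s$, also $|\Phi''|\le C|s-s'|$. One integration by parts bounds the kernel by $C(1+r|s-s'|)^{-1}$. Thus the singular values of $G(ir)$ satisfy $\sum s_j^4\le C/r$.

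Moreover, $\sum s_j^2=c_0>0$ does not depend on $r$, and $s_j\le Cr/j$ because $G(ir)$ maps into $H^1(I)$ with norm $O(r)$. Splitting the sum at $n$ we find
\[
 c_0\le(Cn/r)^{1/2}+s_n^{1/2}\sum_j(Cr/j)^{3/2},
\]
which implies the claim.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}
The bounds $N(r)\le Cr^3$ and $M(r)\le Cr^3$ follow from Lemma~\ref{lem:upper}. Let $I,I'$ be as in Lemma~\ref{lem:real}. By Lemma~\ref{lem:amplify}, for each large $r$ there is $\kappa\in[\Lambda r,2\Lambda r]$ such that
\begin{equation}\label{many}
 K_{I,I'}(\kappa)\ \text{has at least}\ c\kappa\ \text{singular values larger than}\ e^{\kappa\ell/2}.
\end{equation}
The blocks $K_{I,I}(\kappa)$ and $K_{I',I'}(\kappa)$ have norm at most $C\kappa e^{\kappa\ell/16}$. Compressing to $L^2(I)\oplus L^2(I')$, we see that $K(\kappa)$ has at least $c\kappa$ eigenvalues larger than $\kappa^2$ in $L^2(\Sigma)$. By \eqref{form} the operator $\alpha-B(\kappa)$ has at least $c\kappa$ negative eigenvalues, whereas $\alpha-B(-\kappa_0)\ge1$. The ordered eigenvalues of $\alpha-B(z)$ are continuous in $z\in\R$, and $D$ vanishes at $z$ at least to the order $\dim\ker(\alpha-B(z))$. So $D$ has at least $c\kappa$ zeros in $[-\kappa_0,\kappa]$. This proves (i).

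Next we show that
\begin{equation}\label{quadratic}
 M(r)\ge cr^2\qquad\text{for }\alpha\notin E_\Sigma .
\end{equation}
As $M$ is nondecreasing, it suffices to prove $M(C\kappa)\ge c\kappa^2$ for the numbers $\kappa$ in \eqref{many}.

In the symmetric case we embed $L^2(I)$ and $L^2(I')$ isometrically into $\cG$ by normalized odd extension. The resulting block of $K(\kappa)|_\cG$ has the kernel $K(\kappa;x,y)-K(\kappa;x,-y)$ on $I\times I'$, and the second term has the same norm as $K_{I,I}(\kappa)$. Hence $\Psi(\kappa)\ge c\kappa^2$, and Proposition~\ref{prop:lower} gives \eqref{quadratic}.

In the remaining case \eqref{many} again gives $\Psi(\kappa)\ge c\kappa^2$, but we have to control $T(\kappa)$. Divide $\Sigma$ into $q=\lceil\kappa^{1/5}\rceil$ arcs of equal length. Call a pair of these arcs \emph{far} if the distance $\ell'$ of their midpoints is at least $2L/(\varepsilon_0q)$; such a pair is $\ell'$-separated. By \eqref{chord} there are at most $Cq$ other pairs, and each of them lies in a ball of radius $C/q$. Put $n=\lceil\kappa^{7/5}\rceil$. We distinguish two cases.

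Suppose that $s_n(G(\kappa))\le\kappa^{-3}$ for all far pairs. For these pairs $\|G(-\kappa)\|\le e^{-c\kappa/q}$ by \eqref{G}. To the other pairs we apply Lemma~\ref{lem:upper}~(i) with $m=\lceil C\kappa/q\rceil$. Adding up the blocks, we write $K(\kappa)$ as the sum of an operator of rank at most
\[
 q^2n+Cq(\kappa/q)^2\le C\kappa^{9/5}
\]
and one of norm at most $\kappa^{-2}$. With Lemma~\ref{lem:upper}~(ii) this yields $T(\kappa)\le C\kappa^{9/5}$. Proposition~\ref{prop:lower} gives $M(2\kappa)\ge c\kappa^2$.

Otherwise $s_n(G(\kappa))>\kappa^{-3}\ge e^{-\ell'\kappa}$ for some far pair. Then Lemma~\ref{lem:amplify} provides $\kappa'\in[\Lambda\kappa,2\Lambda\kappa]$ with $\Psi(\kappa')\ge cn\kappa\ell'\ge c\kappa^{11/5}$. Since $T(\kappa')\le C\kappa^2$, Proposition~\ref{prop:lower} gives $M(2\kappa')\ge c\kappa^{11/5}$. This proves \eqref{quadratic}.

Finally, fix $a>1$ and call $j$ \emph{bad} if $M(4^{j+1})>aM(4^j)$. As $M$ is nondecreasing and $1\le M(r)\le Cr^3$, there are at most $(3J\ln4)/\ln a+O(1)$ bad indices $j\le J$. If $j$ is large and not bad, Lemma~\ref{lem:zeros} and \eqref{quadratic} yield $N(r)\ge cr^2$ on $[2\cdot4^j,2\cdot4^{j+1}]$. The remaining radii have upper logarithmic density at most $(3\ln4)/\ln a$, which is less than $\delta$ for large $a$. In particular, for $\delta<1/2$ and large $R$ the interval $[R^{1-2\delta},R]$ contains a radius with $N(r)\ge cr^2$. This implies the last assertion. \qed

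\subsection{Proof of Theorem~\ref{thm:analytic}}
Let $\tau$ be a parametrization with $|\tau^{(j)}|\le C_1^{j+1}(j!)^s$. Put $m=\lceil C_2r\rceil$ and $\delta=m^{1-s}/(2eC_1)$, and let $\tau_m$ be the Taylor polynomial of $\tau$ of degree $m-1$ at a point $t_0$. For complex $t$ with $|t-t_0|\le2\delta$ its $j$-th term is bounded by $C_1e^{-j}$, and for real $t$ in this disc $|\tau-\tau_m|\le C_1e^{-m}$.

For $|z|\le r$ and $\omega\in\Sph$ the function $e^{z\omega\cdot\tau_m}$ is therefore holomorphic and bounded by $e^{Cr}$ in the disc, with $C$ independent of $C_2$. On $[t_0-\delta,t_0+\delta]$ its Taylor polynomial of degree $m$ differs from $e^{z\omega\cdot\tau}$ by at most $e^{Cr}2^{-m}$, which is less than $e^{-2r}$ for large $C_2$. Using piecewise polynomials on $O(1/\delta)$ intervals we obtain $d(r)\le Cm/\delta\le Cr^s$. The theorem follows from Lemma~\ref{lem:upper}~(iii), \eqref{quadratic} and Corollary~\ref{cor:twosided}. \qed

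\subsection{Proof of Theorem~\ref{thm:polar}}
For a polynomial $P$ let $\|P\|$ be the sum of the moduli of its coefficients. If $\deg P\le m$, then $|\nabla P|\le e^{Cm}\|P\|$ on $\Sigma$. Integrating over an arc of length $e^{-Cm}$ around a maximum point of $|P|$, we see that for each $C_1$ there is $C_2$ with
\begin{equation}\label{supL2}
 \|P\|\le e^{C_1m}\max_\Sigma|P|\quad\Longrightarrow\quad\|P\|\le e^{C_2m}\|P\|_{L^2(\Sigma)} .
\end{equation}

(i) Let $m$ be large. By \eqref{siciak} in the appendix, \eqref{supL2} applies to all polynomials of degree at most $m$ in $p$ variables. Hence the basis $(\phi_\beta)$ of this space which is dual in $L^2(\Sigma)$ to the monomials $x^\beta$ satisfies $\|\phi_\beta\|_{L^2(\Sigma)}\le e^{Cm}$, and
\[
 \int_\Sigma e^{z\omega\cdot x}\phi_\beta(x)\,d\sigma(x)=z^{|\beta|}\frac{\omega^\beta}{\beta!}+O(z^{m+1}),\qquad z\to0 .
\]
We keep only those $\beta$ for which $|\beta|$ is odd and $x^\beta$ depends only on $x_1,x_2$. Their number is $n\asymp m^2$, and $S=\sum|\beta|\ge mn/3$. The corresponding $\phi_\beta$ belong to $\cG$; in the symmetric case this follows from the uniqueness of the dual basis.

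Let $f(z)$ be the determinant of the compression of $2\pi K(z)/z$ to the span of these functions. By \eqref{K} the Taylor coefficient of $z^{2S}$ in $f$ has the modulus
\[
 \frac{\det\bigl(\int_{\Sph}\omega^{\beta+\beta'}d\omega\bigr)}{\det\bigl(\langle\phi_\beta,\phi_{\beta'}\rangle\bigr)\prod_\beta(\beta!)^2}\ge e^{-Cmn}m^{-2S}.
\]
In the denominator we used Hadamard's inequality and $\beta!\le m^{|\beta|}$. The Gram matrix in the numerator is bounded below by $e^{-Cm}$, which follows from \eqref{siciak} for the unit disc of $\R^2$ and the argument for \eqref{supL2}. By Cauchy's estimate there is $a>1$, independent of $m$, with
\[
 \max_{|z|=am}\ln|f(z)|\ge mn .
\]

The function $f$ is even and real on $\R$, so the maximum is attained at a point $z_0$ of the closed first quadrant. By \eqref{K} we have $\ln|f(z)|\le Cn(1+|\Real z|)$. In the quarter disc of radius $bm$, $b>2a$, the circular arc has harmonic measure at most $C(a/b)^2$ at $z_0$. Therefore
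\[
 mn\le\max_{[0,bm]}\ln^+|f|+Cn+C(a/b)^2\,bmn .
\]
For a large fixed $b$ we find $\kappa\in[0,bm]$ with $\ln|f(\kappa)|\ge mn/2$, and the upper bound for $f$ forces $\kappa\ge cm$. Hence $\prod_{j\le n}s_j(K(\kappa)|_\cG)\ge e^{mn/2}$ and
\begin{equation}\label{cubic}
 \Psi(\kappa)\ge mn/2-2n\ln\kappa\ge cm^3\qquad\text{for some }\kappa\in[cm,bm].
\end{equation}
As $T(\kappa)\le C\kappa^2$, Proposition~\ref{prop:lower} yields $M(r)\ge cr^3$, and Corollary~\ref{cor:twosided} applies.

(ii) Fix a large $b$; the constants below do not depend on $b$. Since \eqref{siciak} fails, there is a polynomial $Q$ in two variables of degree $q\ge1$ with $\max_\Sigma|Q|\le e^{-bq}\|Q\|$. If $P=Q^jP_1$ has degree at most $m$, then $\|Q\|^j\|P_1\|\le4^m\|P\|$ by \eqref{mahler}, and thus
\begin{equation}\label{small}
 \max_\Sigma|P|\le e^{Cm-bjq}\|P\| .
\end{equation}
The multiples of $Q^j$ have codimension at most $(m+1)jq$ in the space of polynomials of degree at most $m$. Let $V$ be their orthogonal complement with respect to the Euclidean norm of the coefficients.

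Let $|z|\le r$ and $m=\lceil C_1r\rceil$. By \eqref{taylor}, for large $C_1$ the function $e^{z\omega\cdot x}$ is approximated on $\Sigma$ up to $e^{-2r}$ by a polynomial in $x_1,x_2$ of degree at most $m$ and norm at most $e^{2r}$. This polynomial differs from its projection onto $V$ by a multiple $P$ of $Q^j$ with $\|P\|\le(m+1)e^{2r}$. For $j=\lceil C_2r/(bq)\rceil$ with large $C_2$, \eqref{small} gives $\max_\Sigma|P|\le e^{-2r}$. Hence $d(r)\le Cr(r/b+q)$. As $b$ was arbitrary, $d(r)=o(r^2)$, and Lemma~\ref{lem:upper}~(iii) gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:orders}}
For $\rho=2$ we take the circle and apply Theorem~\ref{thm:analytic}. For $\rho=3$ we take the curve of Proposition~\ref{prop:lacunary} with $p=2$, $\tau_0(t)=(\cos t,\sin t)$ and large $j_0$. It is strictly convex, and it is centrally symmetric because all frequencies are odd. So Theorem~\ref{thm:polar}~(i) applies with $E_\Sigma=\emptyset$.

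Now let $2<\rho<3$ and $f(t)=e^{-\psi(t)}\cos(1/t)$, $f(0)=0$. This function is even, smooth and bounded by $1$. For small $\varepsilon$ equation \eqref{example} therefore defines a smooth, strictly convex, centrally symmetric curve $\Sigma$, which is analytic away from $(\pm1,0)$ and on which $|x|\ge1/2$. Put
\[
 J=\Big\lfloor\frac r{\ln r}\Big\rfloor,\qquad J'=\Big\lfloor\frac r{\psi(1/J)}\Big\rfloor\asymp r^{\rho-2}\ln r,\qquad n=JJ'\asymp r^{\rho-1}.
\]
By Corollary~\ref{cor:twosided} it suffices to prove $d(r)\le Cn$ and $M(Cr)\ge crn$.

\emph{Step 1: the bound for $d(r)$.} The two arcs with $|x_2|\ge1/4$ are analytic and require only $Cr$ functions, by the proof of Theorem~\ref{thm:analytic}. On the other two arcs we use the parameter $t=x_2$. There $e^{z\omega\cdot x}=H(t,\varepsilon f(t))$, where
\[
 H(t,y)=\exp\Bigl(z\bigl(\pm\omega_1\sqrt{1-t^2+y}+\omega_2t\bigr)\Bigr)
\]
is holomorphic and bounded by $e^{Cr}$ for $|t|,|y|\le1/2$ and $|z|\le r$.

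For $|t|\le1/J$ we have $|f(t)|\le e^{-\psi(1/J)}$. Up to an error $e^{-2r}$ we may thus omit from the Taylor series of $H$ all terms $t^iy^j$ with $i\ge CJ$ or $j\ge CJ'$. This leaves $O(n)$ functions $t^if(t)^j$.

Let $1/J\le t\le1/4$; negative $t$ are treated in the same way. Here $t\psi(t)\le1$. For a small constant $c$, on the complex disc $|w-t|\le ct^2\psi(t)$ we have
\[
 \Real\psi(w)\ge\psi(t)/2\qquad\text{and}\qquad|\Imag(1/w)|\le2c\psi(t)\le\psi(t)/2,
\]
the first inequality because $w\psi'(w)/\psi(w)$ is bounded. So $|f|\le1$ on the disc. On the concentric real interval of half the radius, $H(\cdot,\varepsilon f)$ is therefore approximated up to $e^{-2r}$ by a polynomial of degree at most $Cr$. An interval $[t,2t]$ is covered by at most
\[
 \frac C{t\psi(t)}=C\bigl(t^{-1}\ln(2+t^{-2})\bigr)^{\rho-2}
\]
such intervals. Summing over dyadic $t\ge1/J$, we need $O((J\ln J)^{\rho-2})=O(r^{\rho-2})$ intervals. Hence $d(r)\le Cn$.

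\emph{Step 2: polynomials which are not small on $\Sigma$.} Let $\mathcal V$ be the $n$-dimensional space of the odd polynomials
\[
 P(x)=x_1\,Q(x_2^2,\,x_1^2+x_2^2-1),
\]
where $Q(u,y)$ has degree less than $J$ in $u$ and less than $J'$ in $y$. They satisfy $\deg P\le m=\lceil r\rceil$. We claim that
\begin{equation}\label{notsmall}
 \|P\|\le e^{Cr}\|P\|_{L^2(\Sigma)},\qquad P\in\mathcal V .
\end{equation}
For $J\le j<2J$, on the interval where $2\pi j\le1/t\le2\pi j+\pi/2$, the function $\varepsilon f$ takes all values in $[0,\eta]$ with $\eta=\varepsilon e^{-C\psi(1/J)}$. Thus each value $y_l=l\eta/J'$, $0\le l<J'$, is taken at $J$ points $t_{l,j}$ whose squares are at least $cJ^{-3}$ apart. At the corresponding points of $\Sigma$ we have $|x_1|\ge1/2$, and so $|Q(t_{l,j}^2,y_l)|\le2\max_\Sigma|P|$. Lagrange interpolation, first in $u$ for each $l$ and then in $y$, yields
\[
 \|P\|\le3^{J'}\|Q\|\le(CJ^3)^J\,(CJ'/\eta)^{J'}\max_\Sigma|P|\le e^{Cr}\max_\Sigma|P| .
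\]
Now \eqref{notsmall} follows from \eqref{supL2}.

\emph{Step 3: the bound for $M$.} Let $\kappa\ge m$ and $\chi(\xi)=(1-|\xi|^2)_+^m$, so that $\chi\in W^{m,\infty}(\R^2)$. Cauchy's estimate gives $|\partial^\beta\chi|\le9^m\beta!\le9^m\kappa^{|\beta|}$ for $|\beta|\le m$. For $P\in\mathcal V$ the function $g=P(-\nabla/\kappa)\chi$ is therefore odd and bounded by $9^m\|P\|$. Put $v(\omega)=2\pi|\omega_3|\,g(\omega_1,\omega_2)$. Integration by parts shows that the operator $\cE$ in \eqref{odd} satisfies
\[
 (\cE v)(x)=\int_{\R^2}e^{\kappa\xi\cdot x}g(\xi)\,d\xi=P(x)\int_{\R^2}e^{\kappa\xi\cdot x}\chi(\xi)\,d\xi,\qquad x\in\Sigma .
\]
On the disc of radius $1/4$ around $x/(2|x|)$ we have $\chi\ge3^{-m}$ and $\xi\cdot x\ge1/8$. So the last integral is at least $c\,3^{-m}e^{\kappa/8}$. By \eqref{notsmall},
\[
 \|\cE v\|_{L^2(\Sigma)}\ge e^{\kappa/8-Cr}\|v\|_{L^2(\Sph)}
\]
for all $v$ in an $n$-dimensional space. For $\kappa=C_1r$ with large $C_1$, \eqref{odd} gives $s_n(K(\kappa)|_\cG)\ge e^{\kappa/8}$. Proposition~\ref{prop:lower} then yields $M(2\kappa)\ge\Psi(\kappa)\ge crn$ for every $\alpha$. \qed

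\subsection{Proof of Corollary~\ref{cor:generic}}
The embeddings form a Baire space. Those without a center of symmetry form an open dense subset, to which we restrict ourselves. We identify the spaces $L^2(\Sigma)$ unitarily by means of the parametrizations. Then the plane waves in \eqref{K} depend continuously on the curve, uniformly in $\omega$ and locally uniformly in $z$. In particular, $K(\kappa)$ is continuous in $\sS_1$.

The set $U_j$ of curves with $\Psi(\kappa)>\kappa^3/\ln\kappa$ for some $\kappa>j$ is thus open. It is dense by Proposition~\ref{prop:lacunary} and \eqref{cubic}. Let $V_j$ be the interior of the set of curves with $d(r)<r\ln r$ for some $r>j$. For fixed $r$, the number $d(r)$ of a given curve bounds $d(r-1)$ for all nearby curves. So $V_j$ contains all analytic curves and is dense as well.

Let $\Sigma\in\bigcap_{j\ge2}(U_j\cap V_j)$ and $\alpha\notin E_\Sigma$. By Lemma~\ref{lem:upper} we have $N(r)\le Cr^2\ln r$ along a sequence, and with Theorem~\ref{thm:general}~(ii) the first identity follows. By Proposition~\ref{prop:lower} there are arbitrarily large $r_0$ with $M(r_0)\ge cr_0^3/\ln r_0$. Since $M(r)\le Cr^3$, there is a smallest $r\in\{r_0,4r_0,4^2r_0,\dots\}$ with $M(4r)\le4^4M(r)$. By minimality it satisfies $M(r)\ge cr^3/\ln r$. Lemma~\ref{lem:zeros} gives $N(2r)\ge cr^3/\ln r$, and the second identity follows. \qed

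\appendix
\section{Pluripolar sets and lacunary curves}

By Siciak's theorem on the extremal function, see \cite[Chapter~5]{K91}, a compact set $X\subset\C^p$ is not pluripolar if and only if there is $C$ such that
\begin{equation}\label{siciak}
 \|P\|\le e^{C\deg P}\max_X|P|\qquad\text{for all polynomials }P\text{ on }\C^p .
\end{equation}
This holds, in particular, for cubes and balls in $\R^p$. We also use the Mahler measure $\mathfrak m(P)$, the geometric mean of $|P|$ over the unit torus. It is multiplicative, and if $P$ has degree at most $m$ in each of $p$ variables, then by \cite{M62}
\begin{equation}\label{mahler}
 \mathfrak m(P)\le\|P\|\le2^{pm}\,\mathfrak m(P).
\end{equation}

The following proposition is a real, explicit variant of the example in \cite{DF82}. Put $N_j=3^{j^2}$ and $\varepsilon_j=3^{-j^3}$, and let $e_j$ be the coordinate vector of $\R^p$ whose index is congruent to $j$ modulo $p$.

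\begin{prop}\label{prop:lacunary}
Let $p\in\{2,3\}$ and let the trigonometric polynomial $\tau_0:\R/2\pi\mathbb Z\to\R^p$ be an embedding. For all large $j_0$,
\[
 \tau(t)=\tau_0(t)+\sum_{j\ge j_0}\varepsilon_j\cos(N_jt)\,e_j
\]
is a $C^\infty$-embedding whose image is not pluripolar in $\C^p$. Moreover, $\tau\to\tau_0$ in $C^\infty$ as $j_0\to\infty$.
\end{prop}

\begin{proof}
Since $\sum_j\varepsilon_jN_j^l<\infty$ for every $l$, only \eqref{siciak} has to be verified. We assume $N_{j_0-1}\ge\deg\tau_0$, and all integrals over angles are normalized to be mean values. We use two facts, both obtained by splitting a polynomial into linear factors.

(a) If $q\ne0$ is a polynomial of degree at most $m$ in one variable, then the function $w\mapsto\int\ln|q(w+\varepsilon\cos\phi)|\,d\phi$ is H\"older continuous with exponent $1/2$ and constant $Cm\varepsilon^{-1/2}$. Indeed, $\int\ln|w-\cos\phi|\,d\phi=\ln|w+\sqrt{w^2-1}|-\ln2$ is H\"older continuous on $\C$ with this exponent.

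(b) If $q\ne0$ is a trigonometric polynomial of degree at most $m$, then the $l$-th Fourier coefficient of $\ln|q|$, $l\ne0$, has modulus at most $m/|l|$. Indeed, that of $\ln|e^{it}-w|$ has modulus at most $1/(2|l|)$.

Let $P$ be a polynomial of degree $m\ge1$. Let $\tau_{<j}$ be the sum of $\tau_0$ and the terms with index less than $j$, and put
\[
 I_j=\int\ln\Big|P\Big(\tau_{<j}(t)+\sum_{i=j}^{j+p-1}\varepsilon_i\cos\phi_i\,e_i\Big)\Big|\,d\phi_j\cdots d\phi_{j+p-1}\,dt .
\]
Clearly $\limsup_jI_j\le\ln\max|P\circ\tau|$. For $j=j_0$ and fixed $t$, the argument of $P$ runs through a box of fixed size in a bounded region. By \eqref{siciak} for a cube, the maximum of $|P|$ on this box is at least $e^{-Cm}\|P\|$. Applying \eqref{mahler} to the resulting trigonometric polynomial in the $\phi_i$, we obtain $I_{j_0}\ge\ln\|P\|-Cm$. It therefore suffices to prove
\begin{equation}\label{summable}
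 \sum_{j\ge j_0}|I_{j+1}-I_j|\le Cm .
\end{equation}

Define
\[
 v(t,\phi)=\int\ln\Big|P\Big(\tau_{<j}(t)+\varepsilon_j\cos\phi\,e_j+\sum_{i=j+1}^{j+p}\varepsilon_i\cos\phi_i\,e_i\Big)\Big|\,d\phi_{j+1}\cdots d\phi_{j+p},
\]
so that $I_{j+1}=\int v(t,N_jt)\,dt$. Let $\hat v(l',l)$ be the Fourier coefficients of $v$. Since $e_{j+p}=e_j$, fact (a) with $\varepsilon=\varepsilon_j$ gives
\[
 |\hat v(0,0)-I_j|\le Cm(\varepsilon_{j+p}/\varepsilon_j)^{1/2}.
\]
By (a) with $\varepsilon=\varepsilon_{j+p}$, the function $v$ is H\"older continuous in $\phi$ with exponent $1/2$ and constant $Cm\varepsilon_{j+p}^{-1/2}$. Its Fej\'er mean in $\phi$ of order $H=\lceil\varepsilon_{j+p}^{-2}\rceil$ thus differs from $v$ by at most $Cm\varepsilon_{j+p}^{1/2}$. The integral of this mean along $\phi=N_jt$ equals
\[
 \sum_{|l|<H}\Bigl(1-\frac{|l|}H\Bigr)\hat v(-N_jl,l).
\]
By (b) we have $|\hat v(l',l)|\le mN_{j-1}/|l'|$ for $l'\ne0$. Altogether,
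\[
 |I_{j+1}-I_j|\le Cm\Bigl((\varepsilon_{j+p}/\varepsilon_j)^{1/2}+\frac{N_{j-1}}{N_j}\ln H\Bigr)\le Cm\,j^3\,9^{-j},
\]
and \eqref{summable} follows.
\end{proof}

\end{document}
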